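\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\op}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\tp}{\op{top}}
\newcommand{\gr}{\op{gr}}
\newcommand{\Hk}{\op{Hk}}
\newcommand{\pt}{\op{pt}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\mathbb{C}^\times}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\mO}{\mc{O}}
\newcommand{\mM}{\mc{M}}
\newcommand{\mT}{\mc{T}}
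\newcommand{\mE}{\mc{E}}
\newcommand{\mF}{\mc{F}}
\newcommand{\mG}{\mc{G}}
\newcommand{\mK}{\mc{K}}
\newcommand{\mL}{\mc{L}}
\newcommand{\mU}{\mc{U}}
\newcommand{\mV}{\mc{V}}
\newcommand{\mX}{\mc{X}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Gromov-Witten Gauge Theory\\ on Reduced Curves with Arbitrary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel, Teleman and Tolland proved that admissible complexes on the stack of Gieseker $\Cs$-bundles have coherent direct images on the moduli stack of stable curves. We extend their theorem to every flat proper family of reduced curves, with no condition on the singularities, to torsion-free sheaves of every rank, and to every noetherian base. For non-reduced curves, we prove it on regular models of the moduli stack, and on the stack itself when it is a local complete intersection.
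\end{abstract}

Frenkel, Teleman and Tolland \cite{FTT} defined the Gromov-Witten invariants of $[\pt/\Cs]$ as K-theoretic direct images from a stack of line bundles on nodal curves. That stack is neither separated nor of finite type, and their main theorem says that the direct images are nevertheless coherent. Their stack is isomorphic to the stack of rank one torsion-free sheaves on stable curves \cite{EP}. In this form it makes sense in any rank and for curves with any singularities. We prove that the coherence theorem holds for all families of reduced curves, in all ranks, and in any characteristic, mixed characteristic included. In particular, the invariants are defined over the other modular compactifications of $\mM_{g,n}$ in the sense of Smyth \cite{Sm}.

For a smooth complex curve and any reductive group, the finiteness theorem is due to Teleman and Woodward \cite{TW}, who built on \cite{Te}. Halpern-Leistner and Fernandez Herrero treated gauged maps from a smooth curve \cite{HLH1}, and then constructed the invariants of $[\pt/GL_r]$ for varying nodal curves \cite{HLH2}. The latter is the closest earlier result that we know; see also the survey \cite[\S6]{AHL}. We follow the general plan of these works, which is to stratify the stack and to show that the local cohomology along almost every stratum has no vector of weight zero.

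In those works the curves have at worst nodes, and the weights can be read off from a normal bundle or its virtual version. Nothing of the kind is available for us. Already in rank one, the compactified Jacobian of an integral curve is reducible as soon as one singularity is not planar \cite{Re}. On a singular stack the weights along each single stratum are still bounded above (see \cite{HL} for the general theory), but we need a bound which is uniform over infinitely many strata. Our new ingredient provides it: the largest weight is monotone under Hecke modifications at smooth points of the curve. This lets us move every stratum into one bounded region without knowing anything about the singularities.

\subsection{Sketch of the Argument}

Let $\pi:C\to S$ be a flat proper family of geometrically reduced curves over a noetherian algebraic stack. Let
\[
F:\mT_r\to S
\]
be the stack of all torsion-free sheaves of rank $r\geq1$ on its fibers. We fix neither the degree nor a stability condition. The universal sheaf $\mE$ gives a line bundle $\Theta=(\det R\pi_*\mE)^{-1}$. An {\it admissible complex of level $q$} is a product
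\[
\alpha=\mL\otimes\mV\otimes\mK
\]
of three factors, defined precisely in Section \ref{admissible}:
\begin{enumerate}
\item a line bundle $\mL$ which is a power $\Theta^q$, with $q$ a positive rational number;
\item a perfect complex $\mV$ with bounded weights, such as any product of evaluation, descendant and index classes;
\item a Hecke invariant coherent complex $\mK$.
\end{enumerate}
The basic case is $\mK=\mO$. Other choices of $\mK$ allow evaluation classes at singular points. The {\it defect} of a sheaf $E$ is
\[
\delta(E)=\max_{E'\subset E}\big(\chi(E')-\chi(E/E')\big).
\]
The sheaves of defect at most $b$ form an open substack $\mT_r^{\le b}$, of finite type over $S$. Those of defect zero are the semistable sheaves with $\chi=0$.

\begin{maintheorem}
For every admissible complex $\alpha=\mL\otimes\mV\otimes\mK$ on $\mT_r$, the direct image $RF_*\alpha$ is a bounded complex with coherent cohomology.

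Moreover, there is a constant $b$, depending on $\mV$ and $\mK$ but not on $\mL$, such that $RF_*\alpha$ is unchanged when $\mT_r$ is replaced by $\mT_r^{\le b/q}$. In particular, for $q>b$ it is computed on the semistable sheaves with $\chi=0$.
\end{maintheorem}

\noindent
The theorem of \cite{FTT} is the case $S=\overline{\mM}_{g,I}$ over $\C$, with $r=1$ and $\mK=\mO$. Level zero cannot be allowed, since $F_*\mO$ contains an idempotent for every value of $\chi$. The proof has three steps.
\begin{enumerate}
\item To a coherent complex $\mF$ on $\mT_r$ and a $\Z$-graded sheaf $x$ we attach a number $a(\mF,x)$. It is the largest weight in the local cohomology of $\mF$ along the locus attracted to the $\Gm$-fixed points near $x$, normalized so as not to depend on the chart.
\item For Hecke invariant $\mF$, this number can only increase when we lower the degrees of the summands of $x$ of highest weight. Hence $a(\mF,x)$ is at most linear in the weights of $x$, with a single constant for all Harder-Narasimhan strata.
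\item The weight of $\Theta$ on these strata is negative and quadratic. So almost all strata contribute zero. The others have finitely generated contributions, which we deduce from a theorem of van der Kallen.
\end{enumerate}

\subsection{Non-Reduced Curves}

On a non-reduced curve the natural stack is that of pure one-dimensional sheaves. Steps 1 and 3 apply to it, and indeed to such sheaves on any projective scheme. We find substitutes for Step 2 in two situations: on any regular stack which is projective over the stack of sheaves, and on the stack of sheaves itself when it is a local complete intersection. The first puts no condition on the curves. The second includes the family of all plane curves of a given degree. We do not decide whether the theorem holds for the structure sheaf of the stack on an arbitrary non-reduced curve.

\subsection{Plan of the Paper}

Section \ref{thestack} introduces $\mT_r$ and its Hecke correspondence. Section \ref{presentation} recalls the Harder-Narasimhan stratification and presents the strata as quotients. Section \ref{weights} defines $a(\mF,x)$, and Section \ref{admissible} estimates it for admissible complexes. The Main Theorem is proved in Section \ref{coherence}. Section \ref{nonreduced} treats non-reduced curves.

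\section{The Stack of Torsion-Free Sheaves}\label{thestack}

A {\it coherent complex} on a stack has coherent cohomology sheaves and is bounded on each quasi-compact open substack. A complex of modules over a noetherian ring is {\it finite} if the direct sum of its cohomology modules is finitely generated. Tensor products and fibers of perfect complexes are derived.

\subsection{Curves}

A {\it family of reduced curves} is a flat proper morphism $\pi:C\to S$, representable by algebraic spaces, whose geometric fibers are reduced and of pure dimension one. The base $S$ is any noetherian algebraic stack over $\Z$.

\begin{definition}
A {\it Hecke divisor} is a relatively ample divisor $D=\sigma_1+\dots+\sigma_h$, where the $\sigma_v$ are disjoint sections of the smooth locus of $\pi$.
\end{definition}

The smooth locus is dense in each fiber, it has sections \'etale locally, and ampleness is an open condition on the base. So $S$ has a finite smooth cover by affine schemes over which Hecke divisors exist. They can be chosen to avoid finitely many given sections. Over such a chart $C$ is projective, and $D$ meets every component of every fiber.

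\subsection{Sheaves}

For an $S$-scheme $B$, an object of $\mT_r(B)$ is a finitely presented sheaf on $C_B$, flat over $B$, whose geometric fibers are torsion-free of rank $r$ at every generic point. Such a sheaf is locally free on the smooth locus of $\pi$. The complex $R\pi_*\mE$ is perfect and commutes with base change, so $\Theta$ is defined.

\begin{ex}[Gieseker bundles]\label{gieseker}
Let $C$ be the universal curve over $\overline{\mM}_{g,I}$. A Gieseker bundle consists of a modification $m:C'\to C$, which replaces some nodes by projective lines, and a line bundle $L$ on $C'$ of degree one on these lines. By \cite[\S\S3, 5]{EP}, we have $R^1m_*L=0$, and $L\mapsto m_*L$ is an equivalence from families of Gieseker bundles to families of rank one torsion-free sheaves. Its inverse is $E\mapsto(\Pn(E),\mO(1))$. Thus $\mT_1$ is the stack $\widetilde{\mM}_{g,I}([\pt/\Cs])$ of \cite{FTT}, and their admissible line bundles are the positive rational powers of $\Theta$.
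\end{ex}

\subsection{Hecke Modifications}\label{hecke}

Fix a Hecke divisor $D$. As in \cite{NR}, let $\Hk$ be the stack of inclusions
\[
E(-D)\subset E'\subset E
\]
of families in $\mT_r$ for which $E/E'$ is locally free on $D$. Let $p,p':\Hk\to\mT_r$ send such an inclusion to $E$ and to $E'$, respectively.

Given $E$, the choice of $E'$ is that of a quotient bundle of $E|_D$. Given $E'$, the choice of $E$ is that of a subbundle of $E'(D)|_D$. So both $p$ and $p'$ are disjoint unions of products of Grassmann bundles. In particular they are smooth and projective, however singular $\mT_r$ may be.

\section{Local Presentation and Stratification}\label{presentation}

\begin{notation}\label{setup}
In this section and the next, $k$ is a noetherian ring and $X$ is any projective $k$-scheme, with an ample line bundle $\mO(1)$. We fix $N\geq1$ and let $\mM$ be the stack of flat families of pure one-dimensional sheaves $E$ on $X$ of multiplicity $N$, meaning that $\chi(E(m))=Nm+\chi(E)$. It is algebraic and locally of finite type over $k$, with affine diagonal. The {\it slope} of a pure one-dimensional sheaf is its Euler characteristic divided by its multiplicity.
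\end{notation}

If $X=C$ is a family of reduced curves and $\mO(1)=\mO(D)$ for a Hecke divisor with $h$ sections, then $\mT_r$ is open and closed in $\mM$ for $N=rh$.

\subsection{Semistable Sheaves}

We use two results from the literature.

\begin{enumerate}
\item (Simpson \cite{Si}, Langer \cite[\S4]{La}; see also \cite[Theorem 4.3.3]{HuL}.) The semistable sheaves with a fixed Hilbert polynomial form a bounded family. Their stack is $[R/GL(V)]$, where $R$ is a closed invariant subscheme of the $SL(V)$-semistable locus $\op{Gr}^{ss}$ in a Grassmannian $\op{Gr}$ of quotients of $V\otimes W$. Here $V$ and $W$ are free $k$-modules of finite rank. It is enough to know this for $X=\Pn^n_\Z$; the general case follows by base change and passage to a closed subscheme.
\item (van der Kallen \cite[Corollary 1.2]{vdK}.) Let $B$ be a finitely generated $k$-algebra with an action of $SL(V)$ for which it has a good filtration. Let $M$ be a finitely generated equivariant $B$-module. Then $\bigoplus_iH^i(SL(V),M)$ is finitely generated over $B^{SL(V)}$. The algebra $B^{SL(V)}$ is itself finitely generated \cite{FvdK}.
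\end{enumerate}

\begin{proposition}\label{semistable}
Let $\mc{Z}$ be a finite product of stacks of semistable sheaves with fixed Hilbert polynomials. For every coherent complex $\mF$ on $\mc{Z}$, the complex $R\Gamma(\mc{Z},\mF)$ is finite over $k$.
\end{proposition}

\begin{proof}
Since $k$ is arbitrary, we can push forward along one factor at a time. So assume that there is one factor, and that $\mF$ is a sheaf. Let $B$ be the homogeneous coordinate ring of $\op{Gr}$. Its graded pieces are dual Weyl modules for $GL(V\otimes W)$. Good filtrations are preserved by restriction to Levi subgroups and by tensor products \cite[II.4.21, II.4.24, II.B.9]{Ja}, so $B$ has a good filtration for $SL(V)$.

Regard $\mF$ as an equivariant sheaf on $\op{Gr}^{ss}$. It is the restriction of the sheaf defined by a finitely generated graded equivariant $B$-module $M$. Its higher direct images along $[\op{Gr}^{ss}/SL(V)]\to\op{Proj}B^{SL(V)}$ are the sheaves defined by the modules $H^i(SL(V),M)$. By (2) they are coherent, almost all vanish, and the target is projective over $k$. Hence the $SL(V)$-equivariant cohomology of $\mF$ is finite. The $GL(V)$-equivariant cohomology is its direct summand of weight zero for $GL(V)/SL(V)=\Gm$.
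\end{proof}

\subsection{The Strata}\label{strata}

Let $E_1,\dots,E_s$ be the Harder-Narasimhan factors of a sheaf $E$, with slopes $\mu_1>\dots>\mu_s$. The list $\tau$ of their multiplicities $N_i$ and Euler characteristics $\chi_i$ is the {\it type} of $E$. The Harder-Narasimhan polygon rises under specialization. By Nitsure's theorem \cite[Theorem 5]{Ni}, the families which admit a filtration with flat semistable factors of type $\tau$ form a locally closed substack $\mM_\tau\subset\mM$, and the filtration is unique.

The largest Euler characteristic of a subsheaf of $E$ is the height of the polygon. So the defect depends only on the type:
\[
\delta(E)=\delta(\tau):=\sum_i|\chi_i|.
\]
It follows that the sheaves of defect at most $b$ form an open substack $\mM^{\le b}$. This is a finite union of strata, and it is quasi-compact by boundedness. Order the types compatibly with their polygons. We then pass from $\emptyset$ to $\mM^{\le b}$, or from $\mM^{\le b}$ to $\mM^{\le b'}$, by adding finitely many strata one at a time. Each is closed in the open substack so obtained.

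\begin{definition}
A {\it graded point} of a stack $\mX$ is a morphism $x:B\mathbb{G}_{m,K}\to\mX$, with $K$ a field. A graded point of $\mM$ is thus a $\Z$-graded sheaf, and we write $|x|$ for the largest absolute value of its weights. It is an {\it HN point of type $\tau$} if it is a sum $\bigoplus E_i$ of semistable sheaves of type $\tau$, with $E_i$ in weight
\[
w_i=N!\,\mu_i .
\]
\end{definition}

\subsection{Presentation of a Stratum}\label{quot}

Let $\mU\subset\mM$ be a quasi-compact open substack on which $\chi$ is constant. For $m\gg0$ we have $\mU=[Q/G]$. Here $V$ is a free $k$-module, $G=GL(V)$, and $Q$ classifies the sheaves $E$ in $\mU$ together with an isomorphism $V\simeq H^0(E(m))$. The scheme $Q$ is invariant and open in a Quot scheme, which is equivariantly projective. So, for any split torus in $G$, it is covered by invariant affine open subschemes.

Suppose that $\mM_\tau$ is a closed substack of $\mU$. Write $V=\bigoplus V_i$, with $V_i$ of rank $N_im+\chi_i$, and let $\lambda:\Gm\to G$ act on $V_i$ with weight $w_i$. Let $P=LU$ be the stabilizer of the flag $V_1\subset V_1\oplus V_2\subset\cdots$, with $L=\prod GL(V_i)$. Let $U^-$ be the unipotent group opposite to $U$. The coordinates on $U$ have negative $\lambda$-weights, and those on $U^-$ have positive weights.

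Let $Q_\tau\subset Q$ be the preimage of $\mM_\tau$. Let $Y\subset Q_\tau$ be the closed subscheme where the Harder-Narasimhan filtration induces the chosen flag. Let $Z\subset Y$ be the subscheme where $E=\bigoplus E_i$ with $V_i=H^0(E_i(m))$. Then
\[
Q_\tau=G\times^PY,\qquad \mM_\tau=[Y/P].
\]
The stack $[Z/L]$ is a product of stacks of semistable sheaves, and the points of $Z$, graded by $\lambda$, give the HN points of type $\tau$. Passing to the associated graded sheaf is a $P$-equivariant retraction $\gr:Y\to Z$, where $U$ acts trivially on $Z$.

We will often use the following observation. Let $A$ be a $\Z$-graded ring and $x$ a $\Gm$-fixed point of $\Spec A$. A closed invariant subset which misses $x$ can be removed by inverting an element of $A_0$ which is non-zero at $x$. Indeed, its ideal is homogeneous, and all functions of non-zero weight vanish at $x$. We call this {\it shrinking} $A$.

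\begin{lemma}\label{attractor}
Each $z\in Z$ has a $\lambda$-invariant affine neighborhood $\Spec A\subset Q$ such that $Y\cap\Spec A=\gr^{-1}(Z\cap\Spec A)$, and this subscheme is cut out by the functions of positive weight. In particular, $\gr$ is affine.
\end{lemma}

\begin{proof}
The fixed scheme of $\lambda$ classifies graded quotients, so $Z$ is open in it. By the Rees construction (compare \cite[Lemma 4.4.3]{HuL}), $Y$ classifies the equivariant maps $\mathbb{A}^1\to Q$ which send $0$ into $Z$, and $\gr$ is evaluation at $0$. Choose an invariant affine neighborhood $\Spec A$ whose fixed scheme lies in $Z$. An equivariant map which sends $0$ into $\Spec A$ factors through $\Spec A$. Such maps are classified by the zero scheme of $A_{>0}$. This zero scheme is therefore $\gr^{-1}(Z\cap\Spec A)$, and it is both open and closed in $Y\cap\Spec A$. Shrink $A$ to remove its complement.
\end{proof}

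\section{Weights in Local Cohomology}\label{weights}

For a finite-dimensional graded vector space $W$, let $\eta(W)$ be the sum of its positive weights, counted with multiplicity. We use the same notation for a finite list of homogeneous elements.

\subsection{Graded Rings}

Let $A$ be a finitely generated $\Z$-graded $k$-algebra, with $k$ in weight zero. Let $I_A$ be the ideal generated by $A_{>0}$. For a fixed point $x\in\Spec A$, a subscript $x$ denotes localization at the elements of $A_0$ which are non-zero at $x$. The graded ring $A_x$ has a unique maximal homogeneous ideal $\mm$, and Nakayama's lemma holds for its finitely generated graded modules.

For a bounded complex $M$ of finitely generated graded $A$-modules, put
\[
\tp(M,x)=\sup\{\,w : H^i_{I_A}(M_x)_w\neq0\text{ for some }i\,\},
\]
with $\sup\emptyset=-\infty$. This is a variant of the $a$-invariant of Goto and Watanabe \cite{GW}, and the next two lemmas are versions of familiar properties of that invariant.

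\begin{lemma}\label{resolution}
\begin{enumerate}
\item For each $w$, the part of $\bigoplus_iH^i_{I_A}(M)$ of weight at least $w$ is a finitely generated $A_0$-module.
\item Let $B=k[t_1,\dots,t_n]\to A$ be a graded surjection, with homogeneous variables. Let $F^\bullet$ be a bounded above resolution of $M_x$ by graded free $B_x$-modules of finite rank. Suppose that $M^j=0$ for $j<j_0$, and that the generators of $F^j$ have weight at most $v$ for all $j\geq j_0-n$. Then
\[
\tp(M,x)\le v-\eta(t_1,\dots,t_n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B$ as in (2). The ideal $I_B$ is generated by the variables of positive weight, say $d$ in number, and $I_A=I_BA$. The local cohomology $H^*_{I_B}(B)$ lives in degree $d$. It has a basis of monomials in which these $d$ variables have negative exponents and the others have non-negative exponents. Its weights are therefore at most $-\eta(t_1,\dots,t_n)$. Each weight space is finitely generated over the polynomial ring in the variables of weight zero.

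For any bounded above free resolution $F^\bullet$ of $M$, the module $H^i_{I_A}(M)$ is a subquotient of $H^d_{I_B}(F^{i-d})$, and likewise after localizing at $x$. It vanishes for $i<j_0$ and for $i\gg0$. Both statements follow.
\end{proof}

\begin{lemma}\label{cut}
\begin{enumerate}
\item If $t\in A$ has weight $v>0$ and acts injectively on the terms of $M_x$, then $\tp(M/tM,x)=\tp(M,x)+v$.
\item If $\mm/\mm^2$ has no positive weights, then neither has $A_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w>\tp(M,x)$, the long exact sequence gives
\[
H^i_{I_A}(M_x/tM_x)_w\simeq H^{i+1}_{I_A}(M_x)_{w-v}
\]
for all $i$. This proves (1). In (2), each element of positive weight is a sum of products $gg'$ of homogeneous elements of $\mm$. One factor in each product has positive weight. So $I_AA_x=\mm I_A$, and Nakayama's lemma applies.
\end{proof}

\begin{lemma}\label{smooth}
Let $A\to A'$ be a smooth graded homomorphism, and $x'$ a fixed point over $x$. Then
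\[
\tp(M\otimes_AA',x')=\tp(M,x)-\eta(\Omega_{A'/A}|_{x'}).
\]
\end{lemma}

\begin{proof}
Suppose that $\Omega=\Omega_{A'/A}|_{x'}$ has a weight $v>0$. Choose $t\in A'_v$ with $dt\neq0$ in $\Omega$. After shrinking, $t$ is a non-zero-divisor and $A'/t$ is smooth over $A$. By the flatness of $A'/t$, the element $t$ acts injectively on the terms of $M\otimes_AA'$. Replacing $A'$ by $A'/t$ adds $v$ to both sides of the formula, by Lemma \ref{cut}(1). So we may assume that $\Omega$ has no positive weights.

Localize at $x$ and $x'$, and put $\bar A=A'/I_AA'$. Neither $A/I_A$ nor $\Omega$ has positive weights, so $\Omega_{\bar A/k}|_{x'}$ has none. In non-zero weights this space agrees with $\mm/\mm^2$ for the ring $\bar A$. By Lemma \ref{cut}(2), $\bar A$ has no positive weights, which means that $I_{A'}=I_AA'$. Flat base change now gives
\[
H^i_{I_{A'}}(M\otimes_AA')=H\otimes_AA',\qquad\text{where }H=H^i_{I_A}(M).
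\]
The map $A\to A'$ is flat and preserves the maximal homogeneous ideals, so $H$ embeds in $H\otimes_AA'$. This gives one inequality.

For the other, filter $H$ by the annihilators of the powers of $I_A$. The filtration is exhaustive, and its successive quotients are $A/I_A$-modules. Tensoring them with $\bar A$ does not raise their largest weight.
\end{proof}

\subsection{Stacks}

Let $\mX$ be an algebraic stack, locally of finite type over $k$ and with affine diagonal. A {\it graded chart} at a graded point $x$ is a smooth morphism $[\Spec A/\Gm]\to\mX$, with $A$ as above, together with a fixed $K$-point inducing $x$. We call that point $x$ as well. The relative cotangent bundle $\Omega_{A/\mX}$ of $\Spec A\to\mX$ is $\Gm$-equivariant.

\begin{definition}
For a coherent complex $\mF$ on $\mX$, with pullback $\mF_A$ to a graded chart at $x$, put
\[
a(\mF,x)=\tp(\mF_A,x)+\eta(\Omega_{A/\mX}|_x).
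\]
\end{definition}

Given two graded charts at $x$, the affine scheme $\Spec A\times_\mX\Spec A'$ with the diagonal action is a third, and it is smooth over both. So Lemma \ref{smooth} shows that $a(\mF,x)$ does not depend on the chart.

Every graded point $x$ of $\mM$ has a graded chart. To see this, present a neighborhood as $[Q/G]$ and choose a homogeneous basis of $H^0(E(m))$. This gives a point of $Q$ fixed by a cocharacter of the diagonal torus, whose entries are the weights of $x$. Any invariant affine neighborhood of that point is a graded chart, and for it
\begin{equation}\label{coadjoint}
\Omega_{A/\mM}|_x=\mathfrak{gl}(V)^*.
\end{equation}
The stack $\Hk$ also has graded charts, obtained from the standard affine covers of the Grassmann bundles.

\begin{proposition}\label{formal}
\begin{enumerate}
\item Let $f:\mX'\to\mX$ be smooth and representable, and let $x'$ be a graded point of $\mX'$ which has a graded chart. Then
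\[
a(f^*\mF,x')=a(\mF,f(x'))-\eta(\Omega_f|_{x'}).
\]
\item If $\mV$ is perfect and the weights of $H^*(\mV|_x)$ are at most $v$, then
\[
a(\mV\otimes\mF,x)\le a(\mF,x)+v.
\]
\item For a coherent complex $\mF$ on a quasi-compact open substack $\mU\subset\mM$, there is a constant $c$ with $a(\mF,x)\le c|x|$ for all graded points $x$ of $\mU$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A graded chart at $x'$ is also one at $f(x')$, and $\eta$ is additive in the exact sequence of cotangent bundles.

(2) Over $A_x$, the complex $\mV$ has a minimal graded free model. Its generators have the weights of $H^*(\mV|_x)$.

(3) We may assume $\mU=[Q/G]$. Let $T\subset G$ be the diagonal torus, and cover $Q$ by finitely many $T$-invariant affine schemes $\Spec A$. For each of them, fix a $T$-equivariant surjection from a polynomial ring onto $A$, and a $T$-equivariant free resolution of $\mF_A$ over that ring with terms of finite rank.

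Lemma \ref{resolution}(2) involves finitely many terms of these resolutions, hence finitely many characters of $T$, and this set does not depend on $x$. Each $x$ is represented in one of our charts by a cocharacter of $T$ whose entries are at most $|x|$ in absolute value. Its pairings with those characters, and with the weights in \eqref{coadjoint}, are bounded by a constant times $|x|$.
\end{proof}

\section{Admissible Classes}\label{admissible}

We return to a family $C\to S$ of reduced curves. A graded point of $\mT_r$ will always mean a graded sheaf on a fiber of $C$.

\subsection{Definitions}

\begin{definition}
\begin{enumerate}
\item A line bundle $\mL$ on $\mT_r$ has {\it level} $q=n/d$ if $\mL^{\otimes d}\simeq\Theta^{\otimes n}$, with $d>0$.
\item A perfect complex $\mV$ has {\it bounded weights} if there is a constant $c$ such that, at every graded point $x$, the weights of $H^*(\mV|_x)$ are at most $c|x|$ in absolute value.
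\item A coherent complex $\mK$ is {\it Hecke invariant} if $S$ has a smooth cover by affine schemes with Hecke divisors for which $p^*\mK\simeq p'^*\mK$.
\end{enumerate}
An {\it admissible complex} is a product $\mL\otimes\mV\otimes\mK$ of such factors, with $q>0$.
\end{definition}

\begin{ex}
Perfect complexes pulled back from $S$ have weight zero. The evaluation bundles $\sigma^*\mE$ at smooth sections have bounded weights, with $c=1$. So do the index complexes $R\pi_*(\mE\otimes\mc{W})$, for $\mc{W}$ perfect on $C$. The property is preserved by duals, tensor products and cones, and by Schur functors applied to vector bundles.
\end{ex}

\begin{ex}
In Example \ref{gieseker}, the index complex $R\Gamma(C',L^j)$ has bounded weights for every $j\in\Z$. At a graded point $x$, the group $\Gm$ fixes each stable component of $C'$ and acts there on $L$ by one of the weights of $x$. On an exceptional line, $W=H^0(L)$ has two such weights. The cohomology of $L^j$ on this line is $\op{Sym}^jW$, or zero, or the dual of $\op{Sym}^{-j-2}W\otimes\det W$. The normalization sequence then gives $c=|j|$. The tangent lines at the marked points come from $S$. So all the admissible complexes of \cite{FTT} are admissible in our sense.
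\end{ex}

\begin{ex}\label{localex}
The sheaf $\mO$ is Hecke invariant. So is the structure sheaf of the reduced substack, because $p$ and $p'$ are smooth. Now take finitely many sections $\sigma$ of $C$, which may pass through singular points, and choose the Hecke divisors to avoid them. Since $E'$ and $E$ agree away from $D$, the ordinary pullbacks $\sigma^*\mE$ and $\sigma^*\mE^\vee$ are Hecke invariant, where $\mE^\vee=\mc{H}om(\mE,\mO)$. The same holds for ordinary tensor products of Schur functors of these sheaves.
\end{ex}

\subsection{Weight Estimates}

Let $S=\Spec k$ be a chart with a Hecke divisor $D$ for which $p^*\mK\simeq p'^*\mK$. We use Notation \ref{setup} with $\mO(1)=\mO(D)$, and extend complexes by zero from $\mT_r$ to $\mM$. The following proposition is the main point of the paper.

\begin{proposition}\label{monotone}
Let $x=\bigoplus_{i=1}^sE_i$ be a graded point of $\mT_r$, with weights $w_1>\dots>w_s$. Let $n_1\geq\dots\geq n_s$ be integers, and let $x'=\bigoplus E_i(-n_iD)$, with the same weights. Then
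\[
a(\mK,x)\le a(\mK,x').
\]
\end{proposition}

\begin{proof}
First let $n_1=\dots=n_j=1$, with the other $n_i$ zero. Put $E_+=E_1\oplus\dots\oplus E_j$ and $E_-=E_{j+1}\oplus\dots\oplus E_s$. The inclusion
\[
E_+(-D)\oplus E_-\subset E_+\oplus E_-
\]
is a graded point $y$ of $\Hk$, with $p(y)=x$ and $p'(y)=x'$. The tangent space at $y$ to the fiber of $p$ is $\Hom_D(E_-|_D,E_+|_D)$, and all its weights are positive. So $\eta(\Omega_p|_y)=0$. Proposition \ref{formal}(1), applied to $p$ and to $p'$, gives
\[
a(\mK,x)=a(p^*\mK,y)=a(p'^*\mK,y)=a(\mK,x')-\eta(\Omega_{p'}|_y)\le a(\mK,x').
\]
If $j=s$, then $\Omega_{p'}|_y=0$ and equality holds. Thus twisting all the summands at once, in either direction, does not change $a$. So in the general case we may assume $n_s=0$. The sequence $(n_i)$ is then a sum of sequences of the kind just treated.
\end{proof}

\begin{corollary}\label{linear}
There is a constant $c$ with $a(\mK,x)\le c|x|$ at all HN points $x$.
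\end{corollary}

\begin{proof}
Take $n_i=\lfloor\mu_i\rfloor$. The summands of $x'$ are semistable with slopes in $[0,1)$. So $x'$ lies in the quasi-compact stack $\mM^{\le N}$, and $|x'|=|x|$. Apply Proposition \ref{formal}(3), which covers all graded points and not only HN points.
\end{proof}

\begin{lemma}\label{theta}
At an HN point $x$ of type $\tau$, the weight of $\Theta$ is at most $-|x|\,\delta(\tau)/N$.
\end{lemma}

\begin{proof}
Let $\mu=\max|\mu_i|$. Then $|x|=N!\,\mu$ and $\delta(\tau)=\sum N_i|\mu_i|\le N\mu$. The weight of $\Theta$ is
\[
-\sum w_i\chi_i=-N!\sum N_i\mu_i^2\le-|x|\,\mu.\qedhere
\]
\end{proof}

Combining the last two statements with Proposition \ref{formal}(2), we obtain the estimate we need.

\begin{proposition}\label{estimate}
There is a constant $c\geq0$, depending only on $\mV$ and $\mK$, with the following property. For every $\mL$ of level $q>0$ and every HN point $x$ of type $\tau$,
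\[
a(\mL\otimes\mV\otimes\mK,x)\le\Big(c-\frac{q\,\delta(\tau)}{N}\Big)|x|.
\]
In particular, the left side is negative if $\delta(\tau)>cN/q$.\qed
\end{proposition}

\section{The Coherence Theorem}\label{coherence}

The two propositions of this section hold for any projective scheme $X$, as in Notation \ref{setup}.

\subsection{The Contribution of One Stratum}

The following is the local cohomology argument of \cite{Te,TW}, adapted to a singular stack over an arbitrary base.

\begin{proposition}\label{onestratum}
Let $\mM_\tau$ be closed in a quasi-compact open substack $\mU\subset\mM$, and let $\alpha$ be a coherent complex on $\mU$. Then $R\Gamma_{\mM_\tau}(\mU,\alpha)$ is finite over $k$. It vanishes if $a(\alpha,x)<0$ at all HN points $x$ of type $\tau$.
\end{proposition}

\begin{proof}
We may assume that $\chi$ is constant on $\mU$, and use the notation of \S\ref{quot}. The local cohomology sheaves $\mc{H}^i_{Q_\tau}(\alpha)$ are quasi-coherent and $G$-equivariant, and almost all are zero. Filter them by the annihilators of the powers of the ideal of $Q_\tau$. The successive quotients $\widetilde\mG_{i,e}$, for $e\geq0$, are $G$-equivariant sheaves on $Q_\tau=G\times^PY$. They are therefore induced from $P$-equivariant quasi-coherent sheaves $\mG_{i,e}$ on $Y$. Let $\mG$ be the part of
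\[
\bigoplus_{i,e}\gr_*\mG_{i,e}
\]
on which $\lambda$ has non-negative weight.

\medskip\noindent
{\it Step 1: The sheaf $\mG$ is coherent on $Z$, and it vanishes if all the numbers $a(\alpha,x)$ are negative.}

The group $U^-$ is an affine space, of relative dimension $d$ say. Its coordinates have positive weights, with sum $\eta=\eta(\mathfrak{gl}(V)^*)$. The local cohomology of $\mO_{U^-}$ along the identity is a free $k$-module $\Delta$, placed in degree $d$. Its submodule killed by the coordinates is free of rank one and has weight $-\eta$.

On the open neighborhood $U^-\times Y$ of $Y$ in $Q_\tau$, we have $\widetilde\mG_{i,e}=\mO_{U^-}\boxtimes\mG_{i,e}$, equivariantly for $\lambda$. Hence the local cohomology of $\widetilde\mG_{i,e}$ along $Y$ is $\Delta\otimes_k\mG_{i,e}$, in degree $d$ only. Local cohomology commutes with filtered colimits, so
\[
\mc{H}^{i+d}_Y(\alpha)=\mc{H}^d_Y\big(\mc{H}^i_{Q_\tau}(\alpha)\big),
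\]
and this sheaf has an exhaustive filtration with successive quotients $\Delta\otimes_k\mG_{i,e}$.

Take a chart $\Spec A$ as in Lemma \ref{attractor}. On it, $\bigoplus_i\mc{H}^i_Y(\alpha)$ is given by the module $\bigoplus_iH^i_{I_A}(\alpha_A)$. By Lemma \ref{resolution}(1), the part $H$ of this module of weight at least $-\eta$ is a noetherian $A_0$-module. So the filtration is finite on $H$, and its associated graded module is noetherian. That graded module contains $\mG(Z\cap\Spec A)$ as an $A_0$-submodule, with weights shifted by $-\eta$. This proves coherence. By \eqref{coadjoint}, the inequality $a(\alpha,x)<0$ says that $H_x=0$. This proves the vanishing.

\medskip\noindent
{\it Step 2: Only $\mG$ contributes.}

The map $\gr$ is affine and $U$ acts trivially on $Z$. Therefore
\[
R\Gamma(\mU,\widetilde\mG_{i,e})=R\Gamma([Y/P],\mG_{i,e})=R\Gamma([Z/L],\mc{C}^\bullet_{i,e}),
\]
where $\mc{C}^\bullet_{i,e}$ is the normalized Hochschild complex of $U$. Its terms are
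\[
\mc{C}^j_{i,e}=\gr_*\mG_{i,e}\otimes_kJ^{\otimes j},
\]
with $J\subset k[U]$ the augmentation ideal. The cocharacter $\lambda$ is central in $L$ and acts trivially on $Z$, so only the part of $\mc{C}^\bullet_{i,e}$ of weight zero has cohomology on $[Z/L]$.

The weights of $J^{\otimes j}$ are at most $-j$, and its weight spaces have finite rank. By Step 1, the weight zero part of $\mc{C}^\bullet_{i,e}$ is thus a bounded complex of coherent sheaves. It is zero for almost all $(i,e)$, and for all of them if $\mG=0$. Its cohomology is finite by Proposition \ref{semistable}. Since cohomology on $\mU$ commutes with filtered colimits of quasi-coherent sheaves, the result follows.
\end{proof}

\subsection{Summing over the Strata}

\begin{proposition}\label{criterion}
Let $\alpha$ be a coherent complex on $\mM$. Suppose that $a(\alpha,x)<0$ at all HN points of defect greater than $b$. Then the direct images of $\alpha$ on $\Spec k$ from $\mM$ and from $\mM^{\le b}$ agree, and they are bounded and coherent.
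\end{proposition}

\begin{proof}
Add the strata one at a time, as in \S\ref{strata}, and use the triangles
\[
R\Gamma_{\mM_\tau}(\mU,\alpha)\to R\Gamma(\mU,\alpha)\to R\Gamma(\mU\setminus\mM_\tau,\alpha).
\]
Proposition \ref{onestratum} shows that $R\Gamma(\mM^{\le b},\alpha)$ is finite. It also shows that $R\Gamma(\mM^{\le b'},\alpha)\to R\Gamma(\mM^{\le b},\alpha)$ is an isomorphism for all $b'\geq b$. The homotopy limit over $b'$ is $R\Gamma(\mM,\alpha)$, so
\[
R\Gamma(\mM,\alpha)\simeq R\Gamma(\mM^{\le b},\alpha).
\]
A smooth base change $k\to k'$ has relative cotangent spaces of weight zero. By Proposition \ref{formal}(1), it preserves the hypothesis with the same $b$. So the two direct images agree as complexes of sheaves. Finally, $\mM^{\le b}$ is quasi-compact with affine diagonal, so its direct image is the quasi-coherent complex defined by $R\Gamma(\mM^{\le b},\alpha)$.
\end{proof}

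\begin{proof}[Proof of the Main Theorem]
Cover $S$ by finitely many smooth affine charts, with Hecke divisors for which $\mK$ is invariant. On each chart, Propositions \ref{estimate} and \ref{criterion} give the theorem for any $b\geq cN$. The defect does not depend on the Hecke divisor, so the largest of these finitely many constants works over $S$.
\end{proof}

\subsection{Index Classes of Arbitrary Representations}

On a singular curve, the sheaf associated to a representation of $GL_r$ need not be flat over $\mT_r$, and its index need not be perfect. Such classes can nevertheless be inserted. Let $C^n$ be the $n$th fiber power of $C$ over $S$. Let $\Phi$ be an ordinary tensor product of Schur functors of the pullbacks of $\mE$ and $\mE^\vee$ along the $n$ projections $\mT_r\times_SC^n\to\mT_r\times_SC$. Write $\op{pr}:\mT_r\times_SC^n\to\mT_r$ for the first projection. For smooth curves, $R\op{pr}_*\Phi$ is a product of $n$ index classes.

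\begin{corollary}
If $\mL$ has positive level and $\mV$ has bounded weights, then $RF_*(\mL\otimes\mV\otimes R\op{pr}_*\Phi)$ is bounded and coherent.
\end{corollary}

\begin{proof}
Over the base $C^n$, the curve has $n$ tautological sections, and $\Phi$ is Hecke invariant by Example \ref{localex}. Apply the Main Theorem over $C^n$, then push forward along the proper map $C^n\to S$, and use the projection formula.
\end{proof}

\section{Towards Non-Reduced Curves}\label{nonreduced}

Let $X$ and $\mM$ be as in Notation \ref{setup}. For example, $X$ can be any projective family of curves, flat or not, reduced or not. The line bundle $\Theta$, levels and bounded weights are defined on $\mM$ as before, and Lemma \ref{theta} still holds. What we lose is the smoothness of the Hecke correspondence.

\subsection{Statement}

A {\it regular model} of $\mM$ is a proper representable morphism $\rho:\mc{N}\to\mM$ from a regular stack, which has a relatively ample line bundle over each quasi-compact open substack. We do not require it to be birational. Bounded weights on $\mc{N}$ are defined using $|y|:=|\rho(y)|$.

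\begin{theorem}\label{nonred}
Let $\mL$ be a line bundle of positive level on $\mM$. The conclusions of the Main Theorem hold for the following complexes on $\mM$.
\begin{enumerate}
\item The complex $\mL\otimes R\rho_*\mV$, where $\rho:\mc{N}\to\mM$ is a regular model and $\mV$ is perfect on $\mc{N}$ with bounded weights. In particular, $R\Gamma(\mc{N},\rho^*\mL\otimes\mV)$ is finite.
\item The complex $\mL\otimes\mV$, where $\mV$ is perfect on $\mM$ with bounded weights, provided that $\mM\to\Spec k$ is a local complete intersection morphism.
\end{enumerate}
\end{theorem}

If $k$ is of finite type over a field of characteristic zero, the functorial resolution of $\mM_{\mathrm{red}}$ is a regular model \cite{Tem}. So (1) gives finite invariants for every family of curves over such a base.

By Lemma \ref{theta} and Propositions \ref{formal}(2) and \ref{criterion}, it suffices to prove the following at all HN points $x$. In case (1) we need $a(R\rho_*\mV,x)\le c|x|$, where $c$ is the constant for $\mV$. In case (2) we need $a(\mO,x)\le0$. Both proofs use a special chart.

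\begin{lemma}\label{slice}
At an HN point $x$, take any graded chart, with homogeneous algebra generators. After dividing by some generators of positive weight and shrinking, we obtain a graded chart with $\eta(\Omega_{A/\mM}|_x)=0$. In that chart, $a(\mF,x)=\tp(\mF_A,x)$.
\end{lemma}

\begin{proof}
The cokernel of $\Omega_{A/k}|_x\to\Omega_{A/\mM}|_x$ is $\op{End}(E)^*$. It has no positive weights, because $\Hom(E_i,E_j)=0$ when $\mu_i>\mu_j$. So we can choose generators whose differentials form a basis of the positive part of $\Omega_{A/\mM}|_x$. Their zero scheme is smooth over $\mM$ near $x$.
\end{proof}

\subsection{Regular Models}

The argument here follows the treatment of rational singularities in \cite{Te}.

\begin{proof}[Proof of Theorem \ref{nonred}(1)]
First let $A'$ be a regular graded algebra and $y$ a fixed point. Homogeneous lifts of a basis of the positive part of $\mm/\mm^2$ form a regular sequence in $A'_y$. By Lemma \ref{cut}(2) the quotient has no positive weights, and by Lemma \ref{cut}(1) we get $\tp(A',y)\le0$.

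Now suppose that a perfect complex over $A'$ has weights at most $v$ at all fixed points. Then the weights of its local cohomology along $I_{A'}$ are at most $v$. This can be checked at the primes of $A'_0$. At those which come from fixed points, use a minimal free model as in Proposition \ref{formal}(2). At the others, $I_{A'}$ becomes the unit ideal.

Choose a chart $A$ at $x$ as in Lemma \ref{slice}. Shrink it so that all its fixed points are graded sheaves with the same weights as $x$. The scheme $Q'=\mc{N}\times_\mM\Spec A$ is regular, and it embeds equivariantly in a projective space over $A$. Let $f_j$ be homogeneous coordinates, of weights $v_j$. Let $Y'\subset Q'$ be the zero set of $I_A$, so that
\[
R\Gamma_{I_A}\big((R\rho_*\mV)_A\big)=R\Gamma_{Y'}(Q',\mV).
\]
Filter $Y'$ by the closed sets $Y'_v$ on which $f_j=0$ for all $v_j>v$. The difference $Y'_v\setminus Y'_{v-1}$ is covered by the affine open sets $\{f_j\neq0\}$ with $v_j=v$. If $\Spec A'$ is one of these, or an intersection of several, then $Y'_v\cap\Spec A'$ is exactly the zero set of $I_{A'}$.

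By the previous paragraph, the local cohomology of $\mV$ on each of these affine sets has weights at most $c|x|$. The \v{C}ech complexes and the finite filtration of $Y'$ give the same bound for $R\Gamma_{Y'}(Q',\mV)$.
\end{proof}

\subsection{Complete Intersections}

\begin{proof}[Proof of Theorem \ref{nonred}(2)]
Let $x$ have $s$ summands. In the notation of \S\ref{quot}, the torus $\Gm^s$ acts on $V_i$ by its $i$th character $\epsilon_i$, and it fixes $x$. Call a function {\it elementary} if it is homogeneous of character $\epsilon_i-\epsilon_{i'}$ for some $i,i'$, possibly equal.

Grothendieck's construction embeds the Quot scheme in a Grassmannian of quotients of $V\otimes W$. The coordinates of a standard affine chart containing $x$ are elementary. In this chart, the Quot scheme is the locus where the cokernels of certain matrices are locally free of prescribed ranks. These matrices present the graded pieces of the universal quotient module. They are maps between free modules whose basis vectors have characters among the $\epsilon_i$.

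In each matrix, choose a largest minor which is non-zero at $x$. It has trivial character, because $x$ is fixed. After inverting it, the rank condition is the vanishing of the Schur complement, whose entries are elementary. So the ideal of $Q$ near $x$ is generated by elementary functions. This remains true after setting some coordinates to zero, as in Lemma \ref{slice}.

We obtain a chart $A$ with $\eta(\Omega_{A/\mM}|_x)=0$, given by elementary variables $t_1,\dots,t_n$ and elementary equations. Choose among the equations a minimal set $g_1,\dots,g_l$ of generators at $x$. By hypothesis it is a regular sequence. Lemma \ref{resolution}(2), applied to the Koszul resolution, gives
\[
a(\mO,x)\le\eta(g_1,\dots,g_l)-\eta(t_1,\dots,t_n).
\]

For $1\le j<s$, say that $\epsilon_i-\epsilon_{i'}$ {\it crosses} $j$ if $i\le j<i'$. Equivalently, it is positive on the cocharacter $(1,\dots,1,0,\dots,0)$ with $j$ ones. Let $l_j$ and $n_j$ be the numbers of equations and of variables which cross $j$. These $l_j$ equations lie in the ideal generated by these $n_j$ variables, and they form a regular sequence at $x$. Hence $l_j\le n_j$, and
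\[
\eta(g_1,\dots,g_l)-\eta(t_1,\dots,t_n)=\sum_{j=1}^{s-1}(w_j-w_{j+1})(l_j-n_j)\le0.\qedhere
\]
\end{proof}

\begin{ex}[Plane curves]
Let $X=\Pn^2$ over a field. For Harder-Narasimhan factors with $i\le j$, we have $\Ext^2(E_j,E_i)=\Hom(E_i,E_j(-3))^*=0$. So the stratum $\mM_\tau$ has dimension
\[
-\sum_{i\le j}\chi(E_j,E_i)=\sum_{i\le j}N_iN_j\le N^2.
\]
The expected dimension of $\mM$ is $N^2$. By the obstruction theory of the Quot scheme \cite[Proposition 2.2.8]{HuL}, $\mM$ is a local complete intersection.

The Fitting support defines a morphism $\mM\to|\mO(N)|$. Over an affine open subset $B$ of the target, its graph is a closed substack of the stack of sheaves on $\Pn^2_B$. Graded charts restrict to graded charts of the graph, so its structure sheaf again has $a\le0$ at all HN points. By Proposition \ref{criterion}, $\mL\otimes\mV$ has a bounded coherent direct image on the whole linear system, including its non-reduced members.
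\end{ex}

\subsection{The Remaining Case}

Suppose that the curves are not reduced and that $\mM$ is not a local complete intersection. Proposition \ref{onestratum} still shows that every stratum makes a finite contribution to the cohomology of $\mL\otimes\mV$. We have no uniform bound for $a(\mO,x)$ in this case, and we do not know whether the total is always finite.

\end{document}
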